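\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\newcommand{\K}{\mathbb{K}}
\newcommand{\GC}{\mathrm{GC}}
\newcommand{\fGCc}{\mathrm{fGCc}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\val}{val}

\begin{document}
\title{Differentials on graph complexes: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Khoroshkin, Willwacher and \v Zivkovi\'c showed that the cohomology of Kontsevich's graph complexes, together with the loop classes, is the first page of a spectral sequence whose limit is zero in the even case and one-dimensional in the odd case. We give a short elementary proof for both parities. In the odd case we regard a graph as a polynomial function of an antisymmetric matrix and evaluate it on tournaments. In the even case we set the isolated vertex equal to $1$.
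\end{abstract}

\maketitle

\section{Introduction}

Kontsevich's complexes $\GC_d$ \cite{K} are built from connected graphs with at least trivalent vertices, and their differential splits a vertex in two. Up to regrading there are only two of them, one for each parity of $d$. Their cohomology is largely unknown. One of the few results that constrain it in all degrees is due to Khoroshkin, Willwacher and \v Zivkovi\'c. Let $L_k$ be the polygon with $k$ vertices and $k$ edges.

\begin{thm}[{\cite[Theorem 1]{KWZ}}]\label{thm:main}
Let $d\in\{0,1\}$, and place $L_k$ in degree $k-d$. Then
\[
H(\GC_d)\oplus\prod_{\substack{k\geq 3\\ k\equiv 2d+1 \bmod 4}}\K L_k
\]
is the first page of a spectral sequence that converges to $0$ if $d=0$ and to $\K[-1]$ if $d=1$.
\end{thm}

The earlier work on this theorem is as follows.
\begin{itemize}
\item In \cite{KWZ} the differential is twisted by a Maurer--Cartan element, and the result is filtered by loop order. Most of the effort goes into $d=1$. That case uses an operad of graphs with additional dotted edges, a second Maurer--Cartan element, an invariance statement for twisted dg Lie algebras, and a chain of quasi-isomorphisms ending in an acyclic ``waved'' complex.
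\item The odd case also depends on the theorem of \cite{WZ} that multiple edges can be omitted. Its proof in turn uses the removal of cut vertices and a homotopy computation of several pages.
\item A second approach to $d=1$ is outlined in \cite[Appendix A]{KWZ}, with an injectivity statement left open. \v Zivkovi\'c \cite{Z} found another extra differential in the odd case, which pairs the classes differently. The even case is applied in recent work such as \cite{PW,Wtri}. We know of no other complete proof of Theorem \ref{thm:main}.
\end{itemize}

We obtain the same spectral sequences without operads, Lie brackets or dotted edges, and without quoting \cite{WZ}. The only result on graph complexes that we import is the standard Proposition \ref{prop:standard}, which identifies the first page and plays the same role in \cite{KWZ}. The simplification has three sources.
\begin{itemize}
\item For $d=1$ a graph is a polynomial function of an antisymmetric matrix, and the deformed differential is an alternating sum of substitutions. Restriction to matrices with entries $\pm1$ is therefore a chain map. Its target has the simple graphs as a basis. This one map replaces the dotted complex and all statements about it.
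\item The kernel of the restriction is handled by two homotopies, each consisting of a single term.
\item For $d=0$ we use the deletion--contraction differential and set the isolated vertex equal to $1$. One short lemma on free commutative algebras then carries out the passage to connected graphs in both parities.
\end{itemize}

\begin{rem}
Several ingredients are not ours. The deformed differentials are dual to those of \cite{KWZ}, and so are the homotopies in Propositions \ref{prop:even} and \ref{prop:tournaments}, see Sections 3.1 and 4.3 there. In particular, our tournament complex is dual to the waved complex. The substitutions encode the Hochschild differential of the Moyal product, whose role is explained in \cite[Appendix A]{KWZ}. Lemma \ref{lem:connected} is a familiar kind of argument in rational homotopy theory, and a version of it occurs in \cite[Section 4.4]{KWZ}. The filtration in Proposition \ref{prop:multiple} is taken from \cite{WZ}. Moving a marked piece of a graph to a new vertex is a standard device; a closely related treatment of multiple edges is given in \cite[proof of Proposition 3.6]{Wbr}.
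\end{rem}

\subsection{Structure of the paper}
Section \ref{sec:complexes} fixes conventions and reduces Theorem \ref{thm:main} to two homology computations. These are done in Section \ref{sec:even} for $d=0$ and in Section \ref{sec:odd} for $d=1$. Appendix \ref{app:comparison}, which the proof does not need, compares our formulas with those of \cite{KWZ}.

\section*{Notation}
The ground field $\K$ has characteristic zero. We work with chain complexes, whose differentials have degree $-1$, and dualize only to obtain Theorem \ref{thm:main}. The free graded commutative algebra on $V$ is $S(V)=\bigoplus_{k\geq0}S^k(V)$. Coinvariants of finite groups commute with homology, so $H(S^k(V))=S^k(H(V))$. We use that the spectral sequence of an increasing, exhaustive filtration that is bounded below converges to the homology \cite[Theorem 5.5.1]{Weibel}.

\section{Graph complexes}\label{sec:complexes}

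Graphs are finite and have no tadpoles, that is, no edges with equal ends. They may be empty or disconnected. A graph is \emph{simple} if it has no multiple edges.

For $d=0$, an orientation of a graph is an ordering of its edges, and the degree $|\Gamma|$ is the number of edges. For $d=1$, an orientation is an ordering of the vertices together with a direction of every edge, and $|\Gamma|$ is the number of vertices. Let $\sG_d$ be spanned by the isomorphism classes of oriented graphs, where a transposition in the ordering or the reversal of an edge changes the sign. Only simple graphs can be non-zero in $\sG_0$. Under disjoint union we have
\[
\sG_d=S(\sC_d),
\]
where $\sC_d$ is spanned by the non-empty connected graphs. We write $\bullet$ for the graph with one vertex, and $\eta$ for the graph with two vertices and one edge.

The signs of deletions and contractions are fixed as follows.
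\begin{itemize}
\item Let $d=0$. To delete or contract an edge $e$, first change the orientation, at the cost of a sign, so that $e$ comes first. The results $\Gamma\setminus e$ and $\Gamma/e$ inherit the order of the other edges.
\item Let $d=1$, and let $v\neq w$ be vertices joined by $m_{vw}\geq0$ edges. First change the orientation so that $v$ comes first and all its edges point away from it. Then $\Gamma\setminus v$ is obtained by deleting $v$ and its edges. The graph $\Gamma/vw$ is obtained by deleting the edges from $v$ to $w$, moving the other edges at $v$ to $w$, and deleting $v$. Exchanging the roles of $v$ and $w$ costs one transposition and $m_{vw}$ reversals, so
\begin{equation}\label{eq:swap}
\Gamma/wv=(-1)^{m_{vw}+1}\,\Gamma/vw.
\end{equation}
If $e$ is the only edge between $v$ and $w$, we put $\Gamma/e=\Gamma/vw$.
\end{itemize}

Let $u(e)$ be the number of univalent ends of an edge $e$. The usual differential on $\sC_d$ is
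\begin{equation}\label{eq:usual}
\partial_0\Gamma=\sum_e\bigl(1-u(e)\bigr)\,\Gamma/e,
\end{equation}
where $e$ runs over the edges that are not part of a multiple edge. Thus $\partial_0\eta=-\bullet$, and in all other connected graphs the edges with a univalent end are not contracted. The differential preserves the loop order, that is, the first Betti number.

The linear dual of $(\sC_d,\partial_0)$ is the full connected graph complex $\fGCc_d$, in which $\Gamma$ has cohomological degree $|\Gamma|-d$. The graphs with at least trivalent vertices form its subcomplex $\GC_d$.

\begin{prop}[Kontsevich, Willwacher {\cite[Proposition 3.4]{W}}]\label{prop:standard}
We have
\[
H(\fGCc_d)=H(\GC_d)\oplus\prod_{\substack{k\geq 3\\ k\equiv 2d+1 \bmod 4}}\K L_k .
\]
Moreover, $H(\GC_d)$ is the same whether or not tadpoles are admitted.
\end{prop}

Call a differential $\partial$ on $\sC_d$ a \emph{deformation} of $\partial_0$ if $\partial-\partial_0$ strictly lowers the loop order. The increasing filtration by loop order then gives a convergent spectral sequence from $H(\sC_d,\partial_0)$ to $H(\sC_d,\partial)$. It is finite-dimensional in each bidegree. Its dual has first page $H(\fGCc_d)$ and converges to $H(\sC_d,\partial)^*$.

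To prove Theorem \ref{thm:main} it therefore suffices to find a deformation that is acyclic for $d=0$, and one whose homology is one-dimensional and of degree $2$ for $d=1$. These are Theorems \ref{thm:even} and \ref{thm:odd}. In both cases we first compute with all graphs, and then pass to connected graphs by the following lemma.

\begin{lemma}\label{lem:connected}
Let $V$ be a graded vector space in degrees $\geq1$ with $\dim V_1\leq1$. Suppose that $S(V)$ carries a differential which is a derivation and vanishes on $V_1$. Put $I=S^{\geq1}(V)$, and give $V=I/I^2$ the induced differential. If $H_j(S(V))=0$ for all $j\geq2$, then $H_j(V)=0$ for all $j\geq2$.
\end{lemma}

\begin{proof}
The differential preserves $I$, and hence its powers. Let $j\geq2$, and assume inductively that $H_i(V)=0$ for $2\leq i<j$. Below degree $j$, the space $H(V)$ is then spanned by at most one class, which is odd and so has square zero. Hence $H(I^k/I^{k+1})=S^k(H(V))$ vanishes in degree $j-1$ for all $k\geq2$. Since $I^k$ lives in degrees $\geq k$, it follows that $H_{j-1}(I^2)=0$. Both outer terms of the exact sequence $H_j(I)\to H_j(V)\to H_{j-1}(I^2)$ are thus zero.
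\end{proof}

\section{The deformed differential (even case)}\label{sec:even}

A \emph{bridge} of a connected graph is an edge whose deletion disconnects it. On $\sC_0$ we put
\[
\partial\Gamma=\partial_0\Gamma-\sum_{e\text{ not a bridge}}\Gamma\setminus e .
\]

\begin{thm}\label{thm:even}
The operator $\partial$ is a deformation of $\partial_0$, and $H(\sC_0,\partial)=0$.
\end{thm}

\subsection{Deletion--contraction complex}
Consider the derivation
\[
D\Gamma=\sum_e\bigl(\Gamma/e-\Gamma\setminus e\bigr)
\]
of $\sG_0$. To see that $D^2=0$, admit tadpoles for a moment, with contraction of a tadpole meaning deletion. Operations on two different edges then anticommute, so $D^2=0$. The subspace $\sG_0$ is preserved, because contracting an edge of a simple graph creates no tadpole.

\begin{prop}\label{prop:even}
We have $H_j(\sG_0,D)=0$ for all $j\geq1$.
\end{prop}

\begin{proof}
Filter by the number of vertices, so that only the deletions remain in the associated graded complex. Its piece with $n$ vertices consists of the $S_n$-coinvariants of the complex of simple graphs on the vertex set $\{1,\dots,n\}$. For $n\geq2$ this complex is acyclic: adding the edge $\{1,2\}$ in first position is, up to sign, a contracting homotopy. For $n\leq1$ it is concentrated in degree $0$.
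\end{proof}

\subsection{End of proof}

\begin{proof}[Proof of Theorem \ref{thm:even}]
The path with two edges vanishes by symmetry. Hence $\sC_0=\K\bullet\oplus\,\K\eta\oplus\sC'$, where $\sC'$ is spanned by the connected graphs with at least three edges, and $\partial\sC'\subset\sC'$. As $\partial\eta=-\bullet$, we need only show that $(\sC',\partial)$ is an acyclic complex.

The element $\bullet-1$ of the free algebra $\sG_0$ is a cycle of degree $0$ and not a zero divisor. This gives a short exact sequence of complexes
\[
0\longrightarrow\sG_0\xrightarrow{\ \bullet-1\ }\sG_0\longrightarrow S(\K\eta\oplus\sC')\longrightarrow0 .
\]
By Proposition \ref{prop:even}, the quotient has no homology in degrees $\geq2$.

In the quotient, isolated vertices are ignored. So $\Gamma/e=\Gamma\setminus e$ whenever $e$ has a univalent end, and in particular $D\eta=0$. Deleting any other bridge gives a product of two generators. The differential induced on the generators $\K\eta\oplus\sC'$ is therefore zero on $\eta$ and equal to $\partial$ on $\sC'$. Hence $\partial^2=0$, and $\sC'$ is acyclic by Lemma \ref{lem:connected}.
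\end{proof}

\section{The deformed differential (odd case)}\label{sec:odd}

Write $\val(v)$ for the valence of $v$, and define an operator on $\sG_1$ by
\begin{equation}\label{eq:odd}
D\Gamma=\sum_{\substack{\{v,w\}\\ m_{vw}\text{ odd}}}\Gamma/vw\;-\sum_{\substack{v\\ \val(v)\text{ odd}}}\Gamma\setminus v .
\end{equation}
Each term changes only one connected component, so $D$ is a derivation. Also $D\bullet=0$. Let $\partial$ be the induced operator on $\sC_1$, obtained by dropping the disconnected terms.

The terms of $\partial$ lower the loop order by $m_{vw}-1$ and $\val(v)-1$, respectively. Those that preserve it add up to \eqref{eq:usual}, since deleting a univalent vertex is the same as contracting its edge. Let $\Theta$ be the graph with two vertices and three edges. In $\Theta$ and in $\eta$ we direct all edges from the first vertex to the second.

\begin{thm}\label{thm:odd}
The operator $\partial$ is a deformation of $\partial_0$, and $H(\sC_1,\partial)$ is one-dimensional, spanned by $\Theta-\eta$.
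\end{thm}

The proof has three steps.
\begin{enumerate}
\item We view graphs as functions on matrices, and $D$ as an alternating sum of substitutions (Lemma \ref{lem:functions}).
\item Restricting to tournaments gives a quotient with no homology in positive degrees (Proposition \ref{prop:tournaments}).
\item The graphs with multiple edges, which account for the kernel, contribute one class (Proposition \ref{prop:multiple}).
\end{enumerate}

\subsection{Graphs as functions}
Let $X_n$ be the space of antisymmetric $n\times n$ matrices. To an oriented graph $\Gamma$ with vertices $1,\dots,n$ we assign the function
\[
f_\Gamma(y)=\sum_{\sigma\in S_n}\sgn(\sigma)\prod_{\text{edges }v\to w}y_{\sigma(v)\sigma(w)},\qquad y\in X_n .
\]
Monomials in the entries $y_{ij}=-y_{ji}$ correspond to graphs with numbered vertices. Hence $\Gamma\mapsto f_\Gamma$ identifies the degree $n$ part of $\sG_1$ with the polynomial functions on $X_n$ that are \emph{alternating}, meaning that they transform by the sign under permutations of the indices.

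For $y\in X_n$ we define $y^0,\dots,y^{n+1}\in X_{n+1}$ as follows.
\begin{itemize}
\item The matrix $y^0$ has a new first index, whose row is $(0,1,\dots,1)$.
\item For $1\leq i\leq n$, the matrix $y^i$ is obtained by repeating the $i$-th row and column, and setting the entries $(i,i+1)$ and $(i+1,i)$ equal to $1$ and $-1$.
\item The matrix $y^{n+1}$ has a new last index, whose row is $(-1,\dots,-1,0)$.
\end{itemize}
These operations satisfy the cosimplicial identities
\begin{equation}\label{eq:cosimplicial}
(y^i)^j=(y^{j-1})^i\qquad\text{for }i<j.
\end{equation}
Indeed, for $j>i+1$ the two operations take place at different indices and commute. For $j=i+1$, both sides triple the index $i$, or add two new indices at the same end, with all entries above the diagonal equal to $1$ among the indices so created. It follows that the operator
\[
(bf)(y)=\sum_{i=0}^{n+1}(-1)^if(y^i),
\]
from functions on $X_{n+1}$ to functions on $X_n$, satisfies $b^2=0$.

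\begin{lemma}\label{lem:functions}
We have $bf_\Gamma=-2f_{D\Gamma}$. In particular, $D^2=0$ and $\partial^2=0$.
\end{lemma}

\begin{proof}
Let $\Gamma$ have $n+1$ vertices. In $f_\Gamma(y^0)$ and $f_\Gamma(y^{n+1})$, group the terms by the vertex $v$ that is sent to the new index. In the other $f_\Gamma(y^i)$, group them by the vertices $v,w$ that are sent to $i,i+1$. Moving $v$ from position $i$ to the front costs the sign $(-1)^{i-1}$. We obtain
\begin{gather*}
f_\Gamma(y^0)=\sum_vf_{\Gamma\setminus v}(y),\qquad
(-1)^{n+1}f_\Gamma(y^{n+1})=-\sum_v(-1)^{\val(v)}f_{\Gamma\setminus v}(y),\\
\sum_{i=1}^n(-1)^if_\Gamma(y^i)=-\sum_{v\neq w}f_{\Gamma/vw}(y),
\end{gather*}
where the last sum is over ordered pairs. Now add the three equations and use \eqref{eq:swap}.
\end{proof}

\subsection{Tournament complex}
A \emph{tournament} is an antisymmetric matrix whose off-diagonal entries are all $\pm1$. The squarefree monomials in the $y_{ij}$ with $i<j$ form a basis of all functions on tournaments of a given size. Hence $\Gamma\mapsto f_\Gamma$ identifies the span $\overline\sG\subset\sG_1$ of the simple graphs with the space of all alternating functions on tournaments.\footnote{On the level of dimensions, and after passing to complementary graphs, this is the theorem of \cite{RPGFD}.} As an algebra, $\overline\sG=S(\overline\sC)$, where $\overline\sC$ is spanned by the connected simple graphs.

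Since $y_{ij}^2=1$ on tournaments, restriction of functions becomes the surjective algebra map
\[
r\colon\sG_1\longrightarrow\overline\sG
\]
that erases pairs of equally directed parallel edges. If $y$ is a tournament, then so are all $y^i$. By Lemma \ref{lem:functions}, the derivation $D$ therefore descends along $r$ to a differential $\overline D$ on $\overline\sG$, given on functions by $-\frac12b$.

\begin{prop}\label{prop:tournaments}
We have $H_n(\overline\sG,\overline D)=0$ for all $n\geq1$.
\end{prop}

\begin{proof}
A \emph{source} of a tournament $y$ is an index $i$ with $y_{ij}=1$ for all $j\neq i$. There is at most one. So for every alternating function $f$ on tournaments there is a unique alternating function $sf$ that vanishes on tournaments without a source and satisfies $(sf)(z^0)=f(z)$. For a tournament $y$ of size $n\geq1$ we have
\[
(bsf)(y)=f(y)+\sum_{i=1}^{n+1}(-1)^i(sf)(y^i).
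\]
We claim that $bsf+sbf=f$. If $y$ has no source, then neither does any $y^i$ with $i\geq1$. In this case the sum and $(sbf)(y)$ both vanish. If $y$ has a source, we may assume that $y=z^0$, as both sides of the claim are alternating. Then $y^i=(z^{i-1})^0$ by \eqref{eq:cosimplicial}, and the sum equals $-(bf)(z)=-(sbf)(y)$.
\end{proof}

\subsection{Multiple edges}
Let $M\subset\sC_1$ be spanned by the graphs with a multiple edge. It is a subcomplex for the undeformed differential $\partial_0$.

\begin{prop}\label{prop:multiple}
The homology $H(M,\partial_0)$ is one-dimensional, spanned by $\Theta$.
\end{prop}

\begin{proof}
View an $m$-fold edge as $\lfloor m/2\rfloor$ \emph{bands}, each a pair of equally directed edges, together with one \emph{plain} edge if $m$ is odd. The differential does not decrease the number of bands, and this number is at most the loop order. It therefore defines a filtration that is finite in each loop order. The associated graded differential $\partial'$ contracts the plain edges that have no univalent end, are not parallel to a band, and lie in no triangle of plain edges.

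Fix the number $k\geq1$ of bands. Let $P$ be the space defined in the same way, but with the bands numbered and directed. The same rule defines a differential on $P$: whether two plain edges can be contracted in succession does not depend on their order, and the two contractions anticommute. Our graded piece consists of the coinvariants of $P$ under renumbering and reversing the bands, without signs. Denote the tail of the first band by $v$ and its head by $w$. Let $Q\subset P$ be the subcomplex in which $v$ meets nothing except this band and possibly a plain edge parallel to it.

For a graph $\Gamma\in P$, form $h\Gamma$ by adding a new first vertex $v'$ and a plain edge $v'\to v$, and moving the tail of the first band to $v'$. In $\partial'h\Gamma$, contracting the new edge gives $\Gamma$, and contracting the old edges gives $-h\partial'\Gamma$. There are only two exceptions.
\begin{enumerate}
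\item[(a)] The new edge is not contracted if $v$ has become univalent. In this case $\Gamma\in Q$.
\item[(b)] A plain edge between $v$ and $w$ is no longer parallel to the first band, and may have become contractible. The resulting graph lies in $Q$.
\end{enumerate}
Thus $\id-\partial'h-h\partial'$ maps $P$ into $Q$, and every cycle of $P$ is homologous to a cycle of $Q$.

For a graph $\Gamma\in Q$, form $h'\Gamma\in Q$ in the same way at the other end. That is, add a new first vertex $w'$ and a plain edge $w'\to w$, and move the head of the first band to $w'$, along with the parallel plain edge if there is one. Exception (b) no longer occurs. Exception (a) occurs only if $w$ has no neighbour besides $v$, and then $\Gamma$ has just two vertices and $k=1$. On all other graphs of $Q$ we have $\partial'h'+h'\partial'=\id$.

So every cycle of $P$ is homologous to a combination of the double edge and the triple edge. In the coinvariants the double edge vanishes by symmetry. Hence $\dim H(M,\partial_0)\leq1$.

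It remains to see that the cycle $\Theta$ is not a boundary. A connected graph with three vertices and four edges has edge multiplicities $(3,1,0)$, $(2,2,0)$ or $(2,1,1)$. In the first two cases $\partial_0$ contracts no edge. In the third case the two contractions differ by the direction of one edge, and cancel.
\end{proof}

\subsection{End of proof}

\begin{proof}[Proof of Theorem \ref{thm:odd}]
By Lemma \ref{lem:functions}, the operator $\partial$ is a deformation of $\partial_0$. Give $\overline\sC$ the differential induced by $\overline D$. By Proposition \ref{prop:tournaments} and Lemma \ref{lem:connected}, it has no homology in degrees $\geq2$. In degree $1$ it is spanned by $\bullet=-\overline D\eta$. So $\overline\sC$ is acyclic.

The map $r$ induces a surjective chain map $\bar r\colon(\sC_1,\partial)\to\overline\sC$, and its kernel $N$ has the same homology as $(\sC_1,\partial)$. The map $\bar r$ fixes the simple graphs, and sends every other graph to zero or to a simple graph of smaller loop order. Hence $N=\{\gamma-\bar r\gamma\mid\gamma\in M\}$, and the associated graded complex of $N$ for the loop order filtration is $(M,\partial_0)$. By Proposition \ref{prop:multiple}, the first page of this spectral sequence is $\K\Theta$. The spectral sequence therefore degenerates, and $H(N)$ is one-dimensional, spanned by $\Theta-\bar r\Theta=\Theta-\eta$.
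\end{proof}

A graph with two vertices has cohomological degree $1$ in $\fGCc_1$, so the dual of $H(\sC_1,\partial)$ is $\K[-1]$. Together with Theorem \ref{thm:even} and the reduction in Section \ref{sec:complexes}, this proves Theorem \ref{thm:main}.

\appendix

\section{Comparison with the Maurer--Cartan description}\label{app:comparison}

Identify $\fGCc_d$ with series of graphs by pairing each non-zero graph with itself to the order of its automorphism group. The transpose of removing a piece of a graph in all ways is then inserting that piece in all ways.

For $d=0$, the transpose of deleting a non-bridge is adding an edge. This is the operator $\nabla$ of \cite[Section 3]{KWZ}, so $\partial$ is dual to the differential $\delta+\nabla$ used there.

For $d=1$, let $B_m$ be the graph with two vertices and $m$ equally directed edges. The transpose of contracting the $m$-fold edges is inserting $B_m/m!$ at a vertex. The transpose of deleting the $m$-valent vertices is inserting the graph at a vertex of $B_m/m!$. Hence $\partial$ is dual to the Lie bracket with $\sum_{m\text{ odd}}B_m/m!$, the twisted differential of \cite[Section 4]{KWZ}. The cocycle $\sum_{j\geq1}jB_{2j+1}/(2j+1)!$ found there pairs non-trivially with $\Theta-\eta$.

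These identifications hold up to non-zero constants, which are removed by rescaling graphs according to their degree and loop order. The spectral sequences constructed here are thus isomorphic to those of \cite{KWZ}.

\end{document}
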